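\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dreg}{\mathscr{D}_{\mathrm{reg}}}
\newcommand{\kle}{k_{\mathrm{le}}}
\newcommand{\ktr}{k_{\mathrm{tr}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{An Inextensible Cantilever in Kutta-Joukowski Flow:\\ Well-Posedness from One Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
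\maketitle

\begin{abstract}
\noindent We give a short proof of local well-posedness for the model of Deliyianni, Lasiecka and Webster, in which a subsonic potential flow drives an inextensible cantilever. One explicit corrector, added to the energy, replaces microlocal trace theory and abstract boundary control. The resulting estimate, applied to differences of solutions, also handles the quasilinear beam, with no artificial damping. For nonzero flow velocity the original statement needs a correction: solutions must be allowed the classical square-root singularity at an edge of the beam. We prove the theorem with this correction for every subsonic velocity, and we prove that it is false without it.
\vskip.15cm
\noindent {\em Key Terms}: aeroelasticity, inextensible beam, Kutta condition, edge singularity, modified energy
\vskip.15cm
\noindent {\em 2020 AMS}: 74F10, 74K10, 35M33, 47D06
\end{abstract}

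\section{Introduction}

A cantilever placed in an axial stream can flutter, with deflections large enough to call for a nonlinear beam theory. A standard model for the stream is a potential flow whose pressure vanishes on the axis away from the beam. This is the Kutta-Joukowski condition (KJC) \cite{bal,crighton}. Deliyianni, Lasiecka and Webster \cite{DLW} couple such a flow to the inextensible beam studied in \cite{DW}. Their main result, \cite[Theorem 1.2]{DLW}, asserts local existence and uniqueness of strong solutions, with an energy identity and a finite energy bound. Our purpose is to obtain these conclusions by elementary energy arguments.

One point must be made at the outset. When the flow velocity is nonzero, the definition of strong solution in \cite{DLW} demands more regularity at the ends of the beam than solutions have, and the theorem is false as printed (Proposition \ref{pr:false}). We relax the regularity at these two points, and prove the theorem for all subsonic velocities and for a larger class of data. At zero flow velocity no change is needed.

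\subsection{The Flow-Beam Model}

The flow potential $\phi(x,z,t)$ is defined on $\Pi=\{z>0\}$, and the deflection $w(x,t)$ on $I=(0,L)$. Write $I^c=\R\setminus[0,L]$ and fix $D>0$ and $|U|<1$. In terms of the acceleration potential $\psi$, the system \cite[(1.4)]{DLW} is
\begin{equation}\label{system}
\begin{cases}
\phi_t+U\phi_x=\psi,\qquad \psi_t+U\psi_x=\Delta\phi & \text{in }\Pi,\\
\phi_z=w_t+Uw_x & \text{on } I,\\
\psi=0 & \text{on } I^c,\\
w_{tt}+Dw_{xxxx}+\beta F(w)=\psi|_{z=0} & \text{in } I,\\
w(0)=w_x(0)=w_{xx}(L)=w_{xxx}(L)=0.
\end{cases}
\end{equation}
Here $\beta=0$ for the linear model, $\beta=1$ for the nonlinear one, and
\[
F(w)=D\big[(w_x^2w_{xx})_{xx}-(w_xw_{xx}^2)_x\big]=D\big[w_{xx}^3+4w_xw_{xx}w_{xxx}+w_x^2w_{xxxx}\big].
\]
The force $F$ is the gradient of $\Psi(w)=\frac D2\|w_xw_{xx}\|^2$, and the total energy is
\[
\cE=\tfrac12\big(\|\nabla\phi\|^2+\|\psi\|^2+D\|w_{xx}\|^2+\|w_t\|^2\big)+\beta\Psi(w).
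\]
Unmarked norms and inner products are those of $L^2(\Pi)$ or $L^2(I)$.

\subsection{The Two Edges}

The flow boundary condition changes type at $x=0$ and $x=L$. For $U\neq0$ we will see that $\phi$ is an $H^2$ function plus $k_0S_0+k_LS_L$, where $S_0$ and $S_L$ are explicit functions of square-root type at the two edges. The leading and trailing coefficients $(\kle,\ktr)$ are $(k_0,k_L)$ if $U>0$ and $(k_L,k_0)$ if $U<0$. For $U=0$ we set all of them equal to zero. The dynamics requires one condition on these numbers, which we take to be
\begin{equation}\label{edge}
\ktr=\alpha\,\kle,\qquad\text{with }\alpha\in[-1,1]\text{ fixed}.
\end{equation}
The physical choice is $\alpha=0$. It is the trailing-edge clause of the KJC, which \cite{DLW} states in words. Other values of $\alpha$ cost nothing in the proof, and $\alpha=\pm1$ gives the energy identity in exactly the form of \cite{DLW}.

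\subsection{Main Results and Relation to Earlier Work}

The following objects are defined in Sections \ref{sec:state} and \ref{sec:sol}: the energy space $Y$ of states $y=(\phi,\psi;w,w_t)$, the space $Z\subset Y$ that encodes the flow conditions, and the operators $\hA$ and $\cG$ that represent \eqref{system}--\eqref{edge} for $\beta=0$ and $\beta=1$. For every $\alpha$, both $\cD(\hA)$ and $\cD(\cG)$ contain
\[
\Dreg=\{y\in Z:\ \psi\in H^1(\Pi),\ w\in H^4(I),\ w_{xx}(L)=w_{xxx}(L)=0\}.
\]
These are the smooth data of \cite{DLW}; see Theorem 2.1 and Section 2.7 there.

\begin{theorem}\label{th:lin}
The operator $\hA$ generates a $C_0$-semigroup on $Y$. In particular, each $y_0\in\cD(\hA)$ gives a global strong solution $y\in C([0,\infty);\cD(\hA))\cap C^1([0,\infty);Y)$ of the linear model.
\end{theorem}

\begin{theorem}\label{th:main}
Let $\beta=1$ and $y_0\in\cD(\cG)$. There is a unique strong solution with $y(0)=y_0$, defined on a maximal interval $[0,T^*)$ with $T^*>0$. It belongs to $C([0,T^*);Z)\cap C^1([0,T^*);Y)$, takes values in $\cD(\cG)$, and has the following properties.
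\begin{enumerate}[label=\textup{(\alph*)}]
\item For $t<T^*$,
\begin{equation}\label{energy}
\cE(t)+U\int_0^t\!\!\int_I w_x\,\psi|_{z=0}\,dx\,ds+\frac{\pi|U|}{8}(1-\alpha^2)\int_0^t\kle^2\,ds=\cE(0).
\end{equation}
\item For $t<T^*$ we have $\|y(t)\|_Y^2\le Ce^{Ct}\big(\|y_0\|_Y^2+\Psi(w_0)\big)$, with $C$ independent of $y_0$ and $T^*$.
\item Let $T>0$. If $d=\|y_0\|_Y+\|\cG(y_0)\|_Y$ is small enough, then $T^*>T$ and $\|y\|_Y+\|y_t\|_Y\le C_Td$ on $[0,T]$.
\item Suppose that $U=0$, or that $U>0$ and $\alpha=0$ (clamped leading edge, KJC at the free trailing edge). Then $\cD(\cG)=\cD(\hA)$ and $y\in C([0,T^*);\cD(\hA))$, and \textup{(c)} applies to all data in a ball of $\cD(\hA)$ about the origin.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of statements]\label{rem:compare}
The strong solutions of \cite[Section 2.2]{DLW} also have $\Delta\phi\in L^2(\Pi)$ and $w\in H^4(I)$ for almost every $t$. We call such solutions \emph{regular}. They are exactly our strong solutions with $k_0=k_L=0$; see \eqref{regular} and \eqref{Dreg}. So whenever a regular solution exists it is the solution of Theorem \ref{th:main}, and \eqref{energy} has no edge term. For $U=0$ every strong solution is regular. Since solutions are local, we read the finite energy assertion of \cite[Theorem 1.2]{DLW} as the a priori bound (b), which is what is argued there. We do not need the auxiliary shift $\Delta-\mu$ of that paper.
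\end{remark}

\begin{proposition}\label{pr:false}
Let $0<|U|<1$ and $\beta\in\{0,1\}$. There is a $y_0\in\Dreg$ from which no regular solution starts, on any time interval. For this $y_0$, different values of $\alpha$ give different strong solutions.
\end{proposition}

Thus existence fails if both singularities are forbidden, and uniqueness fails if both are left free.

We now describe the earlier work. The state variable $\psi$ comes from Chueshov, Lasiecka and Webster \cite{CLW}, and was applied to the KJC by Lasiecka and Webster \cite{LW}. The main obstacle in that approach is the term $\int_Iw_x\psi$ in \eqref{energy}, since the energy does not control the trace of $\psi$. In \cite{DLW}, the only treatment of the nonlinear system \eqref{system} known to us, this term is an unbounded perturbation. It is handled by a microlocal trace estimate from \cite{LW}, which rests on inverting the finite Hilbert transform, followed by a fixed point argument for extrapolated semigroups. The nonlinear problem is then treated with Kelvin-Voigt damping, a contraction in two norms, three levels of estimates based on \cite{DW}, and a vanishing damping limit. None of these steps is used here.

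Several of our ingredients are borrowed. Webster \cite{webster} obtained generation from an equivalent norm for a clamped panel with Neumann flow conditions. Choosing the amplitude of the wake to cancel the trailing-edge singularity is classical. It is carried out with singular function expansions, for a rigid plate at fixed frequency, in \cite{BDLP,JLM}; see also \cite{YW}, where the required nondegeneracy is a hypothesis. The edge term in \eqref{energy} is the work of the leading-edge suction of airfoil theory, and it is computed like the energy release at a moving crack tip \cite{CLT}. For the beam alone, a Galerkin construction with a time-differentiated energy appears in \cite{DW}. Putting the data in the Galerkin basis, and deducing strong convergence from monotonicity, are standard devices \cite{lions}.

\medskip
\noindent{\bf Summary}: The simplification comes from three observations.
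\begin{itemize}
\item The slope $w_x$ can be lifted into the flow domain so that $\int_Iw_x\psi$ is a time derivative, up to terms bounded by the energy.
\item The coupled resolvent problem is coercive once the wake is fixed, and dissipativity shows that the wake amplitude can be chosen to satisfy \eqref{edge}.
\item The construction uses only that $\Psi$ is a nonnegative polynomial on $H^2$ with a G\aa rding inequality for its Hessian. One difference estimate then gives uniqueness, the higher-order bound and continuity in time.
\end{itemize}

\subsection{Outline}

Section \ref{sec:lin} proves the energy estimate and Theorem \ref{th:lin}. Section \ref{sec:non} proves Theorem \ref{th:main}. Section \ref{sec:false} proves Proposition \ref{pr:false} and is not needed for the two theorems. Beyond basic Sobolev and elliptic theory we use three textbook results, each stated where it is applied: the expansion at a Dirichlet-Neumann junction, the Lumer-Phillips theorem, and local solvability of semilinear evolution equations.

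\section{The Linear Semigroup}\label{sec:lin}

\subsection{State Space and Flow Conditions}\label{sec:state}

All spaces are real, and $\gamma$ denotes the trace on $\{z=0\}$. Let
\[
V=\{w\in H^2(I):w(0)=w_x(0)=0\},\qquad X=\{\xi\in H^1(\Pi):\gamma\xi=0\text{ on }I^c\},
\]
with $\|w\|_V^2=D\|w_{xx}\|^2$. We regard $L^1(I)$ as a subspace of $V'$, and let $\cA:V\to V'$ be the Riesz map. Since $V$ embeds compactly in $C^1(\overline I)$, for each $\epsilon>0$ we have
\begin{equation}\label{ehrling}
\|h_x\|_{L^\infty}^2\le\epsilon\|h\|_V^2+C_\epsilon\|h\|^2,\qquad h\in V.
\end{equation}
The energy space is the Hilbert product $Y=H^1(\Pi)\times L^2(\Pi)\times V\times L^2(I)$. To $y=(\phi,\psi;w,v)\in Y$ we attach
\[
\eta=\psi-U\phi_x,\qquad \zeta=\Delta\phi-U\psi_x,\qquad p=\gamma\eta+U\partial_x\gamma\phi .
\]
Along a solution, $\eta=\phi_t$ and $\zeta=\psi_t$. The pressure $p$ is defined in $H^{-1/2}(\R)$ as soon as $\eta\in H^1(\Pi)$, and it is what we mean by $\psi|_{z=0}$.

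Let $Z$ consist of those $y\in Y$ for which $(\eta,\zeta,v)\in H^1(\Pi)\times L^2(\Pi)\times V$, $p=0$ on $I^c$, and
\begin{equation}\label{neumann}
(\nabla\phi,\nabla\xi)-U(\psi,\xi_x)+(\zeta,\xi)=-\int_I(v+Uw_x)\,\gamma\xi\qquad\text{for all }\xi\in X.
\end{equation}
This identity is the weak form of $\phi_z=v+Uw_x$ on $I$. The space $Z$ is a Hilbert space with $\|y\|_Z^2=\|y\|_Y^2+\|\eta\|_{H^1}^2+\|\zeta\|^2+\|v\|_V^2$.

\subsection{Edge Expansion and Definition of Solutions}\label{sec:sol}

Put $b=\sqrt{1-U^2}$ and $x/b+iz=re^{i\theta}$. Fix a smooth cutoff $\chi(r)$, equal to $1$ near $0$ and to $0$ for $r\ge L/3$, and set
\[
S_0=\chi(r)\,r^{1/2}\cos(\theta/2),\qquad S_L(x,z)=S_0(L-x,z),\qquad \Delta_U=b^2\partial_x^2+\partial_z^2 .
\]
We use the following classical fact. After the substitution $s=x/b$, it is the case of a mixed vertex of angle $\pi$ in \cite[Theorem 2.4.3]{grisvard}.
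\begin{quote}
\emph{Let $u\in H^1(\Pi)$ have bounded support and be a variational solution of $\Delta_Uu=g\in L^2(\Pi)$, with $u=0$ on $\{x<0,\,z=0\}$ and $u_z=0$ on $\{x>0,\,z=0\}$. Then $u-kS_0\in H^2(\Pi)$ for some $k\in\R$.}
\end{quote}

\begin{lemma}[Edge expansion]\label{le:edge}
Let $U\ne0$. Each $y\in Z$ has a unique decomposition $\phi=\phi_R+k_0S_0+k_LS_L$ with $\phi_R\in H^2(\Pi)$. The linear map $y\mapsto(\phi_R,k_0,k_L)$ is bounded on $Z$.
\end{lemma}

\begin{proof}
We have $\Delta_U\phi=\zeta+U\eta_x\in L^2(\Pi)$. On $I^c$ the KJC gives $\partial_x\gamma\phi=-\gamma\eta/U$, so $\gamma\phi\in H^{3/2}(I^c)$. On $I$ the Neumann datum $v+Uw_x$ lies in $H^1(I)$. Extend both data to $\R$ and subtract from $\phi$ an $H^2(\Pi)$ function having these two traces. By \eqref{neumann}, the difference $u\in X$ is a variational solution of the mixed problem with zero boundary data and $\Delta_Uu\in L^2$.

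Since $\partial_z\chi(r)=0$ on $\{z=0\}$, the quoted fact applies to $\chi(r)u$, and by reflection at $x=L$. The rest of $u$ vanishes near both edges, so it is in $H^2$ by ordinary Dirichlet and Neumann regularity. Uniqueness holds because $S_0,S_L\notin H^2$ have disjoint supports. Boundedness follows from the closed graph theorem.
\end{proof}

Recall that $k_0=k_L=0$ by convention when $U=0$. For every $U$ we obtain
\begin{equation}\label{pressure}
p=p_R+U\partial_x\gamma(k_0S_0+k_LS_L),\qquad\|p_R\|_{H^{1/2}(\R)}\le C\|y\|_Z,
\end{equation}
where $\partial_x\gamma S_0=(4bx)^{-1/2}$ for small $x>0$. So $p$ is a function supported in $\overline I$, and $\|p\|_{L^1}\le C\|y\|_Z$. Also, $\Delta\phi=\zeta+U\psi_x=\zeta+U\eta_x+U^2\phi_{xx}$ and $\partial_x^2S_0\notin L^2$. Hence, on $Z$,
\begin{equation}\label{regular}
k_0=k_L=0\iff\psi\in H^1(\Pi)\iff\Delta\phi\in L^2(\Pi).
\end{equation}

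Let $Z_\alpha$ be the closed subspace of $Z$ defined by \eqref{edge}. The functional $\Psi$ is a continuous quartic form on $V$, and
\[
\langle\Psi'(w),h\rangle=D\int_I\big(w_x^2w_{xx}h_{xx}+w_xw_{xx}^2h_x\big).
\]
Write $\iota f=(0,0;0,f)$. For $y\in Z_\alpha$ define
\[
\bA y=(\eta,\zeta;\,v,\,p-\cA w),\qquad \cG(y)=\bA y-\iota\Psi'(w),
\]
where the last components lie in $V'$. Set
\[
\cD(\hA)=\{y\in Z_\alpha:\bA y\in Y\},\qquad\cD(\cG)=\{y\in Z_\alpha:\cG(y)\in Y\},
\]
and let $\hA$ be the restriction of $\bA$ to $\cD(\hA)$, which carries the graph norm.

A \emph{strong solution} on $[0,T]$ is a function $y\in W^{1,1}(0,T;Y)$ such that $y(t)\in\cD(\cG)$ and $y_t=\cG(y)$ for almost every $t$. For $\beta=0$, replace $\cG$ by $\hA$. Lemma \ref{le:beam} below shows that the beam equation then holds almost everywhere and that the free-end conditions hold classically.

\subsection{Dissipativity in a Corrected Norm}

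\begin{lemma}[Green's formula]\label{le:green}
For $y\in Z$,
\[
(\nabla\eta,\nabla\phi)+(\zeta,\psi)=-\int_Ip\,(v+Uw_x)-\frac{\pi U}{8}\,(k_0^2-k_L^2).
\]
\end{lemma}

\begin{proof}
If $U=0$, take $\xi=\psi=\eta$ in \eqref{neumann}. Let $U\neq0$. Since $\zeta=\Delta_U\phi-U\eta_x$, $\psi=\eta+U\phi_x$ and $(\eta_x,\eta)=0$, the left side equals
\[
b^2(\eta_x,\phi_x)+(\eta_z,\phi_z)+(\Delta_U\phi,\psi).
\]
For the rest of the proof use the variables $(s,z)=(x/b,z)$. The last expression is the integral in $ds\,dz$ of the $L^1$ function
\[
b\,(\nabla\eta\cdot\nabla\phi+\psi\Delta\phi)=\operatorname{div}J,\qquad J=(b\eta+U\phi_s)\nabla\phi-\tfrac U2|\nabla\phi|^2\,(1,0).
\]
Remove a small half-disc about each edge. On the remaining domain $J\in W^{1,1}$ by Lemma \ref{le:edge}, so the divergence theorem applies. As the radii shrink, the contribution of the flat boundary tends to $-\int_Ip\,(v+Uw_x)\,dx$.

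Consider the arc $\{r=\epsilon\}$ about $x=0$. The function $g=|\eta|+|\nabla\phi_R|$ is in $L^4$, so $\iint_{r<\epsilon}g^2=o(\epsilon)$. Hence $\int_{r=\epsilon}g^2\to0$ along a sequence of radii. Since $|\nabla S_0|^2=1/(4r)$ near the edge, the integral $\int_{r=\epsilon}|\nabla S_0|^2$ stays bounded. By the Cauchy-Schwarz inequality, only the part of $J$ that is quadratic in $S_0$ survives. Near the edge $\partial_sS_0=\partial_rS_0=\frac12r^{-1/2}\cos(\theta/2)$, so this part contributes
\[
-Uk_0^2\int_0^\pi\Big(\frac14\cos^2\frac\theta2-\frac18\cos\theta\Big)d\theta=-\frac{\pi U}{8}k_0^2 .
\]
The reflection $x\mapsto L-x$ reverses the sign of $U$, so the other arc contributes $\pi Uk_L^2/8$.
\end{proof}

On $Z_\alpha$ we have $\frac{\pi U}8(k_0^2-k_L^2)=\kappa(y)^2$, where $\kappa$ is the bounded linear functional
\[
\kappa(y)=\big(\tfrac{\pi}{8}|U|(1-\alpha^2)\big)^{1/2}\,\kle .
\]
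It remains to deal with $\int_Ipw_x$. The next lemma takes the place of hidden trace regularity.

\begin{lemma}[Lifting the slope]\label{le:lift}
There is a bounded linear map $R:L^2(I)\to L^2(\Pi)$, which is also bounded from $V$ to $H^1(\Pi)$, such that for $y\in Z$ and $W=Rw$,
\begin{equation}\label{lift}
\int_Ip\,w_x=-(\eta_z,W)-(\psi,W_z)+U(\phi_z,W_x).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be an extension operator from $I$ to $\R$ that is bounded in both $L^2$ and $H^2$. Define $R$ through the unitary Fourier transform in $x$ by
\[
\widehat{Rw}(\nu,z)=i\nu\,e^{-(1+\nu^2)z}\,\widehat{Ew}(\nu).
\]
Integration in $z$ gives
\[
\|Rw\|^2=\int_\R\frac{\nu^2}{2(1+\nu^2)}|\widehat{Ew}|^2d\nu,\qquad
\|\nabla Rw\|^2=\int_\R\frac{\nu^2\big(\nu^2+(1+\nu^2)^2\big)}{2(1+\nu^2)}|\widehat{Ew}|^2d\nu,
\]
which proves both bounds. Moreover $\gamma W=(Ew)_x\in H^1(\R)$, so the left side of \eqref{lift} is the $H^{-1/2}\times H^{1/2}$ pairing $\langle p,\gamma W\rangle$.

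For arbitrary $\phi,\eta,W\in C_c^\infty(\overline\Pi)$ and $\psi=\eta+U\phi_x$, this pairing equals
\[
-\iint_\Pi\partial_z(\psi W)=-(\eta_z+U\phi_{xz},W)-(\psi,W_z).
\]
An integration by parts in $x$ gives the right side of \eqref{lift}. The pairing and that right side are both continuous in $(\phi,\eta,W)\in H^1(\Pi)^3$, so the identity extends by density.
\end{proof}

The only term of \eqref{lift} not bounded by the energy is $(\eta_z,Rw)$. Along a solution it equals $\frac{d}{dt}(\phi_z,Rw)-(\phi_z,Rv)$. We therefore use the quadratic form
\[
N(y)=\tfrac12\|y\|_Y^2-U(\phi_z,Rw)+\|Rw\|^2 .
\]
It defines an equivalent Hilbert norm on $Y$, because
\begin{equation}\label{equiv}
\tfrac12\|y\|_Y^2-\tfrac14\|\phi_z\|^2\le N(y)\le C\|y\|_Y^2 .
\end{equation}

\begin{proposition}[Energy estimate]\label{pr:basic}
Let $y\in Z_\alpha$ and $f\in V'$, and suppose that $\dot y:=\bA y-\iota f$ belongs to $Y$. Then
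\begin{equation}\label{basic}
\big|N'(y)\dot y+\kappa(y)^2+\langle f,v\rangle\big|\le C\|y\|_Y^2 .
\end{equation}
\end{proposition}

\begin{proof}
The beam components of $(y,\dot y)_Y$ add up to $\int_Ipv-\langle f,v\rangle$. Lemma \ref{le:green} thus gives
\begin{equation}\label{plain}
(y,\dot y)_Y=(\phi,\eta)-U\int_Ip\,w_x-\kappa(y)^2-\langle f,v\rangle .
\end{equation}
With $W=Rw$, we have $N'(y)\dot y=(y,\dot y)_Y-U(\eta_z,W)+(2W-U\phi_z,Rv)$. Insert \eqref{plain} and \eqref{lift}. The terms $(\eta_z,W)$ cancel, leaving
\[
N'(y)\dot y+\kappa(y)^2+\langle f,v\rangle=(\phi,\eta)+U(\psi,W_z)-U^2(\phi_z,W_x)+(2W-U\phi_z,Rv).
\]
Every factor on the right has $L^2$ norm at most $C\|y\|_Y$.
\end{proof}

Taking $f=0$, we see that $\hA-\omega$ is dissipative in the norm $N^{1/2}$ for some $\omega>0$.

\subsection{Maximality and Proof of Theorem \ref{th:lin}}\label{sec:max}

By the Lumer-Phillips theorem \cite[Theorems 1.4.3 and 1.4.6]{pazy}, a dissipative operator $B$ in a Hilbert space is densely defined and generates a contraction semigroup if $\lambda-B$ is onto for some $\lambda>0$. So it suffices to solve $\lambda y-\hA y=(f_1,f_2;f_3,f_4)\in Y$ for one $\lambda>\omega$. Write $\Lambda=\lambda+U\partial_x$ and $\Lambda^*=\lambda-U\partial_x$.

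\medskip
\noindent{\bf Step 1: Solving with a prescribed wake.} Take any $\phi_*\in H^1(\Pi)$ for which $\psi_*:=\Lambda\phi_*-f_1$ lies in $X$. We look for $(\varphi,w)\in X\times V$, and put
\[
\phi=\phi_*+\varphi,\qquad\psi=\Lambda\phi-f_1=\psi_*+\Lambda\varphi,\qquad v=\lambda w-f_3 .
\]
We require, for all $(\xi,h)\in X\times V$,
\begin{align}
(\nabla\phi,\nabla\xi)+(\psi,\Lambda^*\xi)+\int_I(v+Uw_x)\,\gamma\xi&=(f_2,\xi),\label{res1}\\
\lambda(v,h)+\langle\cA w,h\rangle-\int_I\big(\gamma\varphi\,\Lambda^*h+\gamma\psi_*\,h\big)&=(f_4,h).\label{res2}
\end{align}
Add these equations and move the known terms to the right. What remains is a bounded bilinear form on $X\times V$, whose value at $(\xi,h)=(\varphi,w)$ is
\[
b^2\|\varphi_x\|^2+\|\varphi_z\|^2+\lambda^2\|\varphi\|^2+\|w\|_V^2+\lambda^2\|w\|^2+2U\int_Iw_x\,\gamma\varphi .
\]
By the trace theorem and \eqref{ehrling}, the form is coercive for large $\lambda$. Fix such a $\lambda>\omega$. The Lax-Milgram lemma provides $(\varphi,w)$.

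We check that $y=(\phi,\psi;w,v)\in Z$. Clearly $v\in V$ and $\eta=\lambda\phi-f_1\in H^1$. The pressure $p=\Lambda\gamma\varphi+\gamma\psi_*$ vanishes on $I^c$. Taking $\xi\in C_c^\infty(\Pi)$ in \eqref{res1} gives $\zeta=\lambda\psi-f_2\in L^2$, and then \eqref{res1} is exactly \eqref{neumann}.

It follows that $p\in L^1$. So $U\gamma\varphi$ is absolutely continuous on $\R$, and it vanishes at $0$ and $L$. The integral in \eqref{res2} therefore equals $\int_Iph$, that is, $p-\cA w=\lambda v-f_4\in L^2(I)$. Thus $y$ solves the resolvent system, except possibly for the edge condition \eqref{edge}.

\medskip
\noindent{\bf Step 2: Choosing the wake.} The Fourier multiplier $\Lambda^{-1}$ is bounded on $H^1(\Pi)$. Step 1 with $\phi_*=\Lambda^{-1}f_1$ gives a solution $y^\flat\in Z$. If $U=0$, we are done.

If $U\ne0$, apply Step 1 again with all $f_j=0$ and
\[
\phi_*=\rho(x)\,e^{-\lambda x/U-z},
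\]
where $\rho$ is smooth, equal to $0$ upstream of $I$ and to $1$ downstream. Here $\psi_*=U\rho'e^{-\lambda x/U-z}\in X$. We obtain a solution $y^\sharp\in Z$ of the homogeneous system. It is nonzero, since its potential has nonzero trace downstream.

Let $\ell=\ktr-\alpha\kle$. If $\ell(y^\sharp)=0$, then $y^\sharp\in\cD(\hA)$ and $\hA y^\sharp=\lambda y^\sharp$, which contradicts the dissipativity of $\hA-\omega$. Hence
\[
y=y^\flat-\frac{\ell(y^\flat)}{\ell(y^\sharp)}\,y^\sharp
\]
is well defined, lies in $\cD(\hA)$, and solves the resolvent equation. This proves Theorem \ref{th:lin}. \qed

\section{The Nonlinear System}\label{sec:non}

\subsection{Two Facts About the Beam}

The first fact identifies the weak and pointwise forms of the beam equation. It is used only to read off the regularity of solutions.

\begin{lemma}\label{le:beam}
Let $\beta\in\{0,1\}$, $w\in V$ and $f\in L^1(I)$. Then $\cA w+\beta\Psi'(w)=f$ in $V'$ if and only if
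\[
w\in W^{4,1}(I),\qquad w_{xx}(L)=w_{xxx}(L)=0,\qquad Dw_{xxxx}+\beta F(w)=f\ \text{ a.e.}
\]
On the set of such pairs, $(w,f)\mapsto w$ is continuous from $V\times L^1(I)$ to $W^{4,1}(I)$.
\end{lemma}

\begin{proof}
Sufficiency is an integration by parts. For necessity, let $(\mathcal Jg)(x)=\int_x^Lg$. As $h$ ranges over $V$, $h_{xx}$ ranges over $L^2(I)$, so the weak equation says that
\[
(1+\beta w_x^2)\,w_{xx}=D^{-1}\mathcal J^2f-\beta\,\mathcal J(w_xw_{xx}^2).
\]
The right side and $w_x$ are in $W^{1,1}$, so $w\in W^{3,1}$. Then both are in $W^{2,1}$, so $w\in W^{4,1}$. Each step is continuous, since these spaces are Banach algebras. Evaluating the identity and its derivative at $L$ gives the boundary conditions. Differentiating it twice gives the equation.
\end{proof}

The pointwise equation can be written as
\begin{equation}\label{fourth}
D(1+\beta w_x^2)\,w_{xxxx}=f-\beta D\,(w_{xx}^3+4w_xw_{xx}w_{xxx}),
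\end{equation}
and the last term is bounded. For $y$ in $\cD(\hA)$ or $\cD(\cG)$, this holds with $f-p\in L^2(I)$. By \eqref{pressure}, $w$ is then of class $H^4$ except at an edge whose coefficient is nonzero. Together with \eqref{regular}, this gives
\begin{equation}\label{Dreg}
\Dreg=\{y\in\cD(\hA):k_0=k_L=0\}=\{y\in\cD(\cG):k_0=k_L=0\}.
\end{equation}

The second fact is a G\aa rding inequality. Direct differentiation gives
\[
\Psi''(w)(h,h)=D\|w_xh_{xx}+2w_{xx}h_x\|^2-3D\|w_{xx}h_x\|^2\ge-3\|w\|_V^2\|h_x\|_{L^\infty}^2 .
\]
Define the symmetric form $Q_{w,\tilde w}=\int_0^1\Psi''(sw+(1-s)\tilde w)\,ds$, so that $\Psi'(w)-\Psi'(\tilde w)=Q_{w,\tilde w}(w-\tilde w,\cdot)$. By \eqref{ehrling}, for each $M$ there is a $K$ such that
\begin{equation}\label{garding}
Q_{w,\tilde w}(h,h)\ge-\tfrac12\|h\|_V^2-2K\|h\|^2\qquad\text{if }\|w\|_V,\|\tilde w\|_V\le M.
\end{equation}
For such $w,\tilde w$, and for $u\in Y$ with third component $h$, set
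\[
N_{w,\tilde w}(u)=N(u)+\tfrac12Q_{w,\tilde w}(h,h)+K\|h\|^2,\qquad N_w=N_{w,w}.
\]
By \eqref{equiv} and \eqref{garding}, $\frac14\|u\|_Y^2\le N_{w,\tilde w}(u)\le C_M\|u\|_Y^2$. These quadratic forms depend continuously, in operator norm, on $(w,\tilde w)\in V\times V$.

\subsection{Galerkin Systems and A Priori Estimates}

We discretize the beam and leave the flow exact. Given $y_0=(\phi_0,\psi_0;w_0,v_0)\in\cD(\cG)$, choose increasing finite-dimensional spaces $V_n\subset V$ that contain $w_0$ and $v_0$ and have dense union. Define $P_n:V'\to V_n$ by $(P_nf,h)=\langle f,h\rangle$ for $h\in V_n$, and let $Y_n=\{y\in Y:w,v\in V_n\}$. The $n$th Galerkin system is
\begin{equation}\label{galerkin}
y_t=\big(\eta,\zeta;\,v,\,P_n[\,p-\cA w-\Psi'(w)]\big),\qquad y(t)\in Z_\alpha\cap Y_n .
\end{equation}
It has the form $y_t=\bA y-\iota f$, where $f-\Psi'(w)$ annihilates $V_n$.

So for strong solutions and Galerkin solutions alike, \eqref{basic} applies with $\langle f,v\rangle=\frac d{dt}\Psi(w)$. It yields $\frac d{dt}[N(y)+\Psi(w)]\le CN(y)$. Since $\Psi\ge0$, Gronwall's inequality gives
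\begin{equation}\label{low}
\|y(t)\|_Y^2\le Ce^{Ct}\big(\|y(0)\|_Y^2+\Psi(w(0))\big).
\end{equation}
Here and below, no constant depends on $n$.

\begin{lemma}[Differences]\label{le:diff}
Let $y,\tilde y$ be two strong solutions, or two $C^1$ solutions of the same Galerkin system, with $\|w\|_V,\|\tilde w\|_V\le M$. Then $e=N_{w,\tilde w}(y-\tilde y)$ is absolutely continuous, and almost everywhere
\begin{equation}\label{diff}
\big|e_t+\kappa(y-\tilde y)^2\big|\le C_M\big(1+\|v\|_V+\|\tilde v\|_V\big)\,e .
\end{equation}
\end{lemma}

\begin{proof}
Put $h=w-\tilde w$ and $Q=Q_{w,\tilde w}$, and apply \eqref{basic} to $y-\tilde y$. The load term is
\[
\langle\Psi'(w)-\Psi'(\tilde w),h_t\rangle=Q(h,h_t)=\tfrac12\tfrac{d}{dt}\big[Q(h,h)\big]-\tfrac12Q_t(h,h).
\]
Since $Q$ is a continuous quadratic function of $(w,\tilde w)\in V\times V$, we have $|Q_t(h,h)|\le CM(\|v\|_V+\|\tilde v\|_V)\|h\|_V^2$. Finally, $\big|\frac d{dt}\|h\|^2\big|\le C\|y-\tilde y\|_Y^2$.
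\end{proof}

Strong solutions have $v\in L^1(0,T;V)$, so \eqref{diff} and Gronwall's inequality prove \emph{uniqueness}.

Next, let $y$ be a $C^1$ solution of either kind with $\|w\|_V\le M$. Take $\tilde y=y(\cdot+\tau)$, apply Gronwall's inequality, divide by $\tau^2$ and let $\tau\downarrow0$. Since $\|v\|_V\le\|y_t\|_Y$, we obtain
\begin{equation}\label{high}
N_{w(t)}(y_t(t))\le N_{w(0)}(y_t(0))\,\exp\Big(C_M\int_0^t\big(1+2\|y_t\|_Y\big)\,ds\Big).
\end{equation}

\subsection{Uniformity in $n$}

The linear part of \eqref{galerkin}, with domain $Z_\alpha\cap Y_n$, generates a $C_0$-semigroup on $Y_n$. Indeed, \eqref{basic} applies to it with $\langle f,v\rangle=0$, and Section \ref{sec:max} applies with $V_n$ in place of $V$, where \eqref{res2} now gives $P_n(p-\cA w)=\lambda v-f_4$. The nonlinear part is a continuous polynomial map on $Y_n$.

We use the following standard result \cite[Theorems 6.1.4 and 6.1.5]{pazy}. If a generator is perturbed by a $C^1$ map that is Lipschitz on bounded sets, then each datum in its domain gives a $C^1$ solution with values in that domain, and this solution continues as long as its norm stays bounded. Since $y_0\in Z_\alpha\cap Y_n$, this result and \eqref{low} give global $C^1$ solutions $y^n$ of \eqref{galerkin} with $y^n(0)=y_0$. They satisfy $\|y^n\|_Y\le M$ on $[0,1]$, with $M$ determined by $\|y_0\|_Y$.

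The vector $y^n_t(0)$ is $\cG(y_0)$ with its last component projected orthogonally in $L^2(I)$. Hence
\[
N_{w_0}(y^n_t(0))\le m:=N_{w_0}(\cG(y_0)).
\]
As long as $N_{w^n}(y^n_t)\le 2m+1$, the exponent in \eqref{high} is at most $ct$, where $c=C_M(1+4\sqrt{2m+1})$. Choose $T\in(0,1]$ with $e^{cT}\le2$. A continuity argument gives
\begin{equation}\label{uniform}
N_{w^n(t)}(y^n_t(t))\le e^{ct}m\qquad\text{for }0\le t\le T\text{ and all }n.
\end{equation}
The time $T$ can be chosen to depend only on an upper bound for $\|y_0\|_Y+\|\cG(y_0)\|_Y$.

\subsection{Passage to the Limit and Proof of Theorem \ref{th:main}}

\noindent{\bf Step 1: Existence.} By \eqref{uniform}, the $y^n$ are uniformly Lipschitz from $[0,T]$ to $Y$. Along a subsequence, $y^n(t)\rightharpoonup y(t)$ in $Y$ for every $t$. Fix $t$ and omit it from the notation. The first three components of $y^n_t$ are $(\eta^n,\zeta^n,v^n)$, so $y^n$ is bounded in $Z_\alpha$. Thus $y\in Z_\alpha$ and $y^n\rightharpoonup y$ in $Z_\alpha$. In particular, $p^n\rightharpoonup p$ in $L^1(I)$.

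We claim that $w^n\to w$ strongly in $V$. Let $\mathcal S=\cA+\Psi'$, let $\tilde w^n$ be the $V$-orthogonal projection of $w$ onto $V_n$, and put $h^n=w^n-\tilde w^n\in V_n$. Then $h^n\to0$ weakly in $V$, and hence uniformly on $I$. By \eqref{garding} and \eqref{galerkin},
\[
\tfrac12\|h^n\|_V^2-2K\|h^n\|^2\le\langle\mathcal S(w^n)-\mathcal S(\tilde w^n),h^n\rangle=\int_I(p^n-v^n_t)\,h^n-\langle\mathcal S(\tilde w^n),h^n\rangle .
\]
The right side tends to zero, because $p^n-v^n_t$ is bounded in $L^1(I)$ and $\mathcal S(\tilde w^n)\to\mathcal S(w)$ in $V'$. This proves the claim.

It follows that $(v^n_t,h)\to\langle p-\mathcal S(w),h\rangle$ for each $h\in\bigcup V_n$. As $v^n_t$ is bounded in $L^2(I)$, we get $p-\mathcal S(w)\in L^2(I)$. So, for every $t\in[0,T]$,
\[
y(t)\in\cD(\cG),\qquad y^n_t(t)\rightharpoonup G(t):=\cG(y(t))\ \text{ in }Y.
\]
Dominated convergence gives $y(t)=y_0+\int_0^tG$, so $y$ is a Lipschitz strong solution. By \eqref{uniform}, the claim, and weak lower semicontinuity,
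\begin{equation}\label{limit}
N_{w(t)}(G(t))\le e^{ct}N_{w_0}(G(0)).
\end{equation}

\medskip
\noindent{\bf Step 2: Continuity of $y_t$.} The function $y$ is continuous in $Y$ and bounded in $Z$, hence weakly continuous in $Z$. Also $\mathcal S(w)$ is continuous in $V'$. Since $G$ is bounded in $Y$, it is therefore weakly continuous in $Y$. With \eqref{limit}, this gives $G(t)\to G(0)$ strongly as $t\downarrow0$. We can restart the construction from any $y(t)$, so by uniqueness $G$ is strongly right-continuous on $[0,T)$. Hence, for every $t<T$, as $\tau\downarrow0$,
\[
e_\tau(t):=\tau^{-2}N_{w(t+\tau),w(t)}\big(y(t+\tau)-y(t)\big)\longrightarrow e_0(t):=N_{w(t)}(G(t)).
\]
Put $q(t)=\kappa(y(t))$ and $q_\tau=(q(\cdot+\tau)-q)/\tau$. The $e_\tau$ are uniformly bounded, so \eqref{diff} gives $|e_\tau'+q_\tau^2|\le C$. Integrating, we see that $q_\tau$ is bounded in $L^2(0,T-\tau)$, and therefore $q\in H^1(0,T)$. Integrating over $[s,t]$ and letting $\tau\downarrow0$ now yields
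\[
|e_0(t)-e_0(s)|\le C(t-s)+\int_s^t|q'|^2,\qquad 0\le s<t<T.
\]
So $e_0$ is continuous. In a Hilbert space, weak continuity and continuity of the norm imply strong continuity. As the forms $N_{w(t)}$ vary continuously, $G$ is strongly continuous. Thus $y\in C^1([0,T);Y)\cap C([0,T);Z)$.

By uniqueness, these local solutions join to form a maximal one on $[0,T^*)$. If $T^*<\infty$, then $\|y_t\|_Y$ is unbounded on $[0,T^*)$, by \eqref{low} and the way $T$ was chosen.

\medskip
\noindent{\bf Step 3: Assertions (a)--(c).} We have $\cE=\frac12\|y\|_Y^2-\frac12\|\phi\|^2+\Psi(w)$. So (a) is the time integral of \eqref{plain} with $f=\Psi'(w)$. Assertion (b) is \eqref{low}.

For (c), fix any $T>0$ and let $d\le1$. On $[0,T]\cap[0,T^*)$, \eqref{low} gives $\|y\|_Y\le C_Td$. As long as $\|y_t\|_Y\le1$, \eqref{high} gives $\|y_t\|_Y\le C_T'd$, where we may take $C_T'\ge1$. If $C_T'd<1$, this bound persists by continuity, and so $T^*>T$.

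\medskip
\noindent{\bf Step 4: Assertion (d).} Here $k_L=0$, so \eqref{pressure} gives $\|xp\|\le C\|y\|_Z$. Consider the Banach space
\[
B=\{w\in V\cap W^{4,1}(I):\ xw_{xxxx}\in L^2(I),\ w_{xx}(L)=w_{xxx}(L)=0\}.
\]
Since $|w_x(x)|\le x\|w_{xx}\|_{L^\infty}$, the cubic map $F$ is continuous from $B$ to $L^2(I)$. It agrees with $\Psi'$ on $B$, by integration by parts. If $y$ lies in $\cD(\hA)$ or in $\cD(\cG)$, then $w\in B$ by Lemma \ref{le:beam} and \eqref{fourth}. Hence $\Psi'(w)\in L^2(I)$, and the two domains coincide.

Along our solution, $f=p-v_t$ is continuous in $L^1(I)$ and $xf$ is continuous in $L^2(I)$. By Lemma \ref{le:beam} and \eqref{fourth}, $w$ is continuous in $B$. So $\hA y=y_t+\iota F(w)$ is continuous in $Y$. Finally, \eqref{fourth} with $\beta=0$ gives $\|w\|_B\le C\|y\|_{\cD(\hA)}$. Thus $d\to0$ as $y_0\to0$ in $\cD(\hA)$. The proof of Theorem \ref{th:main} is complete. \qed

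\section{Necessity of the Edge Singularity}\label{sec:false}

\begin{proof}[Proof of Proposition \ref{pr:false}]
Take $\alpha=0$, so that $\kappa$ is a positive multiple of $\kle$.

\medskip
\noindent{\bf Step 1: Singular states of small energy.} For $0<\epsilon\le1$, let $S^\epsilon$ be the singular function at the leading edge, with $\chi(r)$ replaced by $\chi(r/\epsilon)$. Put $p_\epsilon=U\partial_x\gamma S^\epsilon$ and $w_\epsilon=\cA^{-1}p_\epsilon$. By scaling, $\|S^\epsilon\|_{H^1}$ and $\|p_\epsilon\|_{L^1}$ are $O(\epsilon^{1/2})$, and hence so is $\|w_\epsilon\|_V$. The trace theorem gives $\varphi_\epsilon\in H^2(\Pi)$, of norm $O(\epsilon^{1/2})$, with $\gamma\varphi_\epsilon=0$ on $\R$ and $\gamma\partial_z\varphi_\epsilon=U\partial_xw_\epsilon$ on $I$. Set
\[
\phi_\epsilon=S^\epsilon+\varphi_\epsilon,\qquad a_\epsilon=(\phi_\epsilon,\,U\partial_x\phi_\epsilon;\,w_\epsilon,\,0).
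\]
This state has $\eta=0$, $\zeta=\Delta_U\phi_\epsilon\in L^2$ and $p=p_\epsilon=\cA w_\epsilon$, and it satisfies the flow boundary conditions. Thus $a_\epsilon\in\cD(\hA)$ and $\kle(a_\epsilon)=1$, while $a_\epsilon\to0$ in $Y$.

\medskip
\noindent{\bf Step 2: The linear dynamics creates a singularity.} Integrating \eqref{basic} gives
\[
\int_0^1\kappa(e^{t\hA}a_\epsilon)^2\,dt\le C\|a_\epsilon\|_Y^2\longrightarrow0 .
\]
On the other hand, $\kappa(e^{t\hA}a_1)$ is continuous and nonzero at $t=0$. So for a small fixed $\epsilon$, the solution $u(t)=e^{t\hA}a$ with $a=a_1-a_\epsilon$ has $\int_0^1\kappa(u)^2>0$. Its datum $a$ lies in $\Dreg$ by \eqref{Dreg}.

\medskip
\noindent{\bf Step 3: So does the nonlinear dynamics.} Let $y^\delta$ be the nonlinear solution with datum $\delta a\in\Dreg$. Since $\|\cG(\delta a)\|_Y=O(\delta)$, Theorem \ref{th:main}(c) shows that for small $\delta$ it exists on $[0,1]$ and is $O(\delta)$ in $C^1([0,1];Y)$. Apply \eqref{basic} to $y^\delta-\delta u$, which vanishes at $t=0$. The load $f=\Psi'(w^\delta)$ is $O(\delta^3)$ in $V'$, and the beam velocity is $O(\delta)$ in $V$. Gronwall's inequality gives $\int_0^1\kappa(y^\delta-\delta u)^2=O(\delta^4)$. Since $\int_0^1\kappa(\delta u)^2$ is a positive multiple of $\delta^2$, we have $\kappa(y^\delta)\not\equiv0$ for small $\delta$.

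\medskip
\noindent{\bf Step 4: Conclusion.} For either value of $\beta$, we now have a solution along which the continuous function $\kle$ is zero at $t=0$ and nonzero at some $t_1>0$. Let $y_0$ be its state at the last zero of $\kle$ before $t_1$. Then $y_0\in\Dreg$ by \eqref{Dreg}, and the solution starting from $y_0$ has $\kle(t)\neq0$ for all small $t>0$.

A regular solution from $y_0$ would satisfy \eqref{edge} with $\alpha=0$. By uniqueness, which for $\beta=0$ follows directly from \eqref{basic}, it would coincide with the solution just found. This is impossible. Finally, if the solutions for two values of $\alpha$ agreed on some $[0,T]$, then \eqref{edge} would force $\kle=\ktr=0$ there, and they would be regular.
\end{proof}

\begin{remark}
The singularity is lost at two points of \cite{DLW}. In the proof of Theorem 2.1 there, $\phi_x$ is known only to be in $L^2$, and is identified with the $H^1$ solution of a mixed problem. Uniqueness for that problem fails in $L^2$, because of the singular functions $\partial_xS_0$ and $\partial_xS_L$. In Section 2.5 there, the Neumann condition is imposed after applying $\lambda+U\partial_x$. This recovers the original condition only up to a multiple of $e^{-\lambda x/U}$.
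\end{remark}

\end{document}
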